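\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\latG}{\mathcal G}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{On products of covering minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the normalized product of the $\kappa$-covering minima of any convex body in $\R^n$ is at least $(n+1)/\binom{2n}{n}$. The previous general bound was $n^{-n+o(n)}$, and exponential decay is unavoidable. For the classical covering minima there is no exponential bound: Euclidean balls disprove the covering product conjecture of Gonz\'alez Merino and Schymura in every dimension $n\ge38000$. We place the optimal constant for the classical product between $c^nn^{-0.2912n}$ and $C^nn^{-n/4}$. For every convex body, this product equals $n^{-n/4+o(n)}$ for most lattices.
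\end{abstract}

\maketitle

\section{Introduction}

The covering minima of Kannan and Lov\'asz~\cite{KL} interpolate between the reciprocal lattice width and the covering radius. Betke, Henk, and Wills~\cite{BHW} asked for a lower bound on their product in terms of volume, in analogy with Minkowski's second theorem. Xue~\cite{Xue} recently defined the larger $\kappa$-covering minima and studied the same problem for them. We show that the least normalized product decays exponentially for the $\kappa$-covering minima and superexponentially for the classical ones.

Let $K\subset\R^n$ be a convex body and $\Lambda\subset\R^n$ a full-rank lattice with dual $\Lambda^*$. The covering radius $\mu(K,\Lambda)$ is the least $t$ with $tK+\Lambda=\R^n$. For a compact set $A$, let $r_K(A)$ be the least $t\ge0$ such that a translate of $tK$ contains $A$. A \emph{frame} is a linearly independent tuple $B=(b_1,\ldots,b_n)$ in $\Lambda$. Each permutation $\sigma$ gives a simplex
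$$\Delta_\sigma(B)=\conv\{b_{\sigma(1)}+\cdots+b_{\sigma(k)}:0\le k\le n\}.$$
Following~\cite{Xue}, set $\kappa_B(K)=\max_\sigma r_K(\Delta_\sigma(B))$ and $\kappa(K,\Lambda)=\inf_B\kappa_B(K)$.

Let $\latG(\Lambda^*,i)$ consist of the $i$-dimensional subspaces spanned by vectors of $\Lambda^*$. These are exactly the $i$-dimensional subspaces $F$ for which the orthogonal projection $\Lambda|F$ is a lattice. The two sequences of minima are
$$\mu_i(K,\Lambda)=\sup_{F\in\latG(\Lambda^*,i)}\mu(K|F,\Lambda|F),\qquad
\kappa_i(K,\Lambda)=\sup_{F\in\latG(\Lambda^*,i)}\kappa(K|F,\Lambda|F),$$
and $\mu_i\le\kappa_i$ by~\cite[Proposition~2.4]{Xue}. Their normalized products
$$P_\mu(K,\Lambda)=\frac{\vol_n(K)}{\det(\Lambda)}\prod_{i=1}^n\mu_i(K,\Lambda),\qquad
P_\kappa(K,\Lambda)=\frac{\vol_n(K)}{\det(\Lambda)}\prod_{i=1}^n\kappa_i(K,\Lambda)$$
are unchanged when $K$ is translated or dilated, and when one invertible linear map is applied to both $K$ and $\Lambda$. We denote their infima in dimension $n$ by $p_\mu(n)$ and $p_\kappa(n)$.

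Schnell~\cite{Schnell} found $p_\mu(2)=3/4$. Gonz\'alez Merino and Schymura~\cite{GMS} showed that $p_\mu(n)\ge1/n!$. Their \emph{covering product conjecture} asserts that
\begin{equation}\label{eq:conjecture}
P_\mu(K,\Lambda)\ge\frac{n+1}{2^n}.
\end{equation}
Xue~\cite[Theorem~1.1]{Xue} obtained this coefficient for $P_\kappa$ when $K$ is centrally symmetric. For arbitrary bodies, the same theorem gives
\begin{equation}\label{eq:harmonic}
P_\kappa(K,\Lambda)\ge\frac1{n!}\prod_{j=1}^nH_j=n^{-n+o(n)},\qquad H_j=1+\frac12+\cdots+\frac1j.
\end{equation}
Our first result replaces~\eqref{eq:harmonic} by an exponential bound, with no symmetry assumption.

\begin{theorem}\label{thm:kappa}
Every convex body $K\subset\R^n$ and full-rank lattice $\Lambda$ satisfy
\begin{equation}\label{eq:kappa}
P_\kappa(K,\Lambda)\ge(n+1)\frac{\vol_n(K)}{\vol_n(K-K)}\ge(n+1)\binom{2n}{n}^{-1}.
\end{equation}
Moreover, $p_\kappa(n)=O(n(2/e)^n)$. Hence $p_\kappa(n)=e^{-\Theta(n)}$.
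\end{theorem}

For centrally symmetric bodies, the first inequality is Xue's bound $(n+1)/2^n$. The second gains a factor $n^{n-o(n)}$ over~\eqref{eq:harmonic}, although~\eqref{eq:harmonic} remains better in small dimensions. The proof, in Section~\ref{sec:kappa}, is a short modification of the induction in~\cite[Section~4]{Xue}.

The strongest natural extension of these inequalities is~\eqref{eq:conjecture} itself. We show that it is false, even for the Euclidean unit ball $B_2^n$ and even if $2$ is replaced by any larger constant. Below, $c$ and $C$ denote positive absolute constants whose values may change between occurrences.

\begin{theorem}\label{thm:mu}
For every $n\ge300$, there is a lattice $\Lambda\subset\R^n$ with
\begin{equation}\label{eq:counterexample}
P_\mu(B_2^n,\Lambda)\le(4e)^{n/2}\left(\frac{20}{n}\right)^{(n-1)/4}.
\end{equation}
In particular, \eqref{eq:conjecture} fails in every dimension $n\ge38000$. On the other hand, every convex body $K\subset\R^n$ and full-rank lattice $\Lambda$ satisfy
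\begin{equation}\label{eq:mu-lower}
P_\mu(K,\Lambda)\ge c^nn^{-\beta n},\qquad\beta=\frac{\pi^2}{24}-\frac{(\log2)^2}{4}=0.29112\ldots.
\end{equation}
Hence $p_\mu(n)=e^{-\Theta(n\log n)}$.
\end{theorem}

The earlier bound $1/n!$ corresponds to the exponent $1$ in place of $\beta$. The extended minima $\widehat\kappa_i$ of~\cite[Section~6]{Xue} equal $\mu_i$ on ellipsoids, so~\eqref{eq:counterexample} also rules out an exponential bound for their product.

The conjecture in fact fails for every convex body of large dimension. By a \emph{random lattice} we mean one drawn from the $\SL_n(\R)$-invariant probability measure on lattices of determinant one.

\begin{theorem}\label{thm:random}
Let $K\subset\R^n$ be a convex body and $\Lambda$ a random lattice. With probability at least $1-C/n$,
$$c\,n^{-1/4}\le P_\mu(K,\Lambda)^{1/n}\le C\log^{3/2}(2n)\,n^{-1/4}.$$
If $K$ is an ellipsoid, the logarithmic factor can be omitted.
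\end{theorem}

The upper bounds combine the estimate of Shapira and Weiss~\cite{SW} for sublattices of a random lattice with covering bounds from the theory around the reverse Minkowski theorem~\cite{RSD,RR,LRR}. Lovett and Regev~\cite{LR} used a similar combination to refute a strong form of the polynomial Freiman--Ruzsa conjecture. The lower bound in Theorem~\ref{thm:random} uses Laarhoven's second-moment method for finding dense sublattices~\cite{Laarhoven}.

Section~\ref{sec:basic} compares covering minima with sublattice determinants. Sections~\ref{sec:counterexample} and~\ref{sec:lower} prove Theorem~\ref{thm:mu}, and Section~\ref{sec:random} proves Theorem~\ref{thm:random}. We do not decide whether $P_\kappa\ge(n+1)/2^n$ for all bodies, and we do not close the gap between $1/4$ and $\beta$. The last section discusses both questions.

\section{Basic estimates}\label{sec:basic}

Let $\Gamma\subset\R^n$ be a lattice of determinant one. Write $\delta_k(\Gamma)$ for the least determinant of a rank-$k$ sublattice, with $\delta_0=1$. A sublattice $M$ is \emph{primitive} if it contains every point of $\Gamma$ in its span. In that case $\Gamma/M=\Gamma|M^\perp$ has determinant $1/\det(M)$ and dual $\Gamma^*\cap M^\perp$. Therefore
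\begin{equation}\label{eq:duality}
\delta_k(\Gamma)=\delta_{n-k}(\Gamma^*).
\end{equation}
If $M$ attains $\delta_k(\Gamma)$ and $k<n$, Minkowski's theorem gives a nonzero vector of $\Gamma/M$ of length at most $\sqrt n\det(M)^{-1/(n-k)}$. Adjoining a lift of this vector to $M$ yields
\begin{equation}\label{eq:extension}
\delta_{k+1}(\Gamma)\le\sqrt n\,\delta_k(\Gamma)^{1-1/(n-k)}.
\end{equation}

We use two upper bounds for the covering radius, both from Letwin, Reis, and Rothvoss~\cite[Theorem~1.2 and Corollary~1.3]{LRR}. Let $\Lambda\subset\R^n$ be a full-rank lattice. If every nonzero sublattice of $\Lambda^*$ has determinant at least one, then
\begin{equation}\label{eq:stable}
\mu(B_2^n,\Lambda)\le\sqrt{2en/\pi}.
\end{equation}
With no assumption on $\Lambda$, every convex body $K$ satisfies
\begin{equation}\label{eq:flatness}
\mu(K,\Lambda)\le C\log^{3/2}(2n)\max_{1\le d\le n}\ \sup_{F\in\latG(\Lambda^*,d)}\left(\frac{\det(\Lambda|F)}{\vol_d(K|F)}\right)^{1/d}.
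\end{equation}
Inequality~\eqref{eq:flatness} was proved earlier for ellipsoids by Regev and Stephens-Davidowitz~\cite{RSD}, and for all bodies with $\log^3(2n)$ by Reis and Rothvoss~\cite{RR}.

A convex body is \emph{isotropic} if it has volume one, its centroid is the origin, and its uniform measure has covariance $L_K^2I_n$ for some $L_K>0$. Every convex body has an isotropic affine image. For a log-concave probability density $f$ on $\R^d$ with covariance matrix $\Sigma$, one has
\begin{equation}\label{eq:slicing}
c\le\|f\|_\infty^{1/d}\det(\Sigma)^{1/(2d)}\le C.
\end{equation}
The upper bound is the slicing theorem of Klartag and Lehec~\cite{KlartagLehec}. See~\cite[Chapter~2]{BGVV} for the lower bound and for the passage from bodies to densities.

\begin{lemma}\label{lem:projections}
If $K\subset\R^n$ is isotropic and $F$ is a subspace of dimension $d\ge1$, then
$$c\le\vol_d(K|F)^{1/d}\le C\,\frac nd.$$
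\end{lemma}
\begin{proof}
We may assume $d<n$. The function $f(x)=\vol_{n-d}(K\cap(x+F^\perp))$ is a log-concave probability density on $F$ with covariance $L_K^2I_d$. Applied to the indicator of $K$, \eqref{eq:slicing} gives $c\le L_K\le C$. Applied to $f$, it then gives $c\le\|f\|_\infty^{1/d}\le C$. Finally,
$$1\le\|f\|_\infty\vol_d(K|F)\le\binom nd\le\left(\frac{en}d\right)^d.$$
The first inequality holds because $f$ is supported on $K|F$. The second is the section--projection inequality of Rogers and Shephard~\cite[Theorem~1]{RS58}.
\end{proof}

\begin{proposition}\label{prop:comparison}
If $K\subset\R^n$ is isotropic and $\det(\Lambda)=1$, then
\begin{align}
P_\mu(K,\Lambda)&\ge c^n\prod_{i=1}^n\delta_i(\Lambda^*)^{-1/i},\label{eq:comparison-lower}\\
P_\mu(K,\Lambda)&\le\bigl(C\log^{3/2}(2n)\bigr)^n\prod_{i=1}^n\max_{1\le d\le i}\delta_d(\Lambda^*)^{-1/d}.\label{eq:comparison-upper}
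\end{align}
\end{proposition}
\begin{proof}
For $F\in\latG(\Lambda^*,i)$, the dual of $\Lambda|F$ is $\Lambda^*\cap F$. Choose $F$ with $\det(\Lambda^*\cap F)=\delta_i(\Lambda^*)$. A covering has density at least one, so Lemma~\ref{lem:projections} gives
$$\mu_i(K,\Lambda)\ge\left(\frac{\det(\Lambda|F)}{\vol_i(K|F)}\right)^{1/i}\ge c\,\frac in\,\delta_i(\Lambda^*)^{-1/i}.$$
Multiplying and using $n!/n^n\ge e^{-n}$ proves~\eqref{eq:comparison-lower}.

Now let $F\in\latG(\Lambda^*,i)$ be arbitrary, and apply~\eqref{eq:flatness} to $(K|F,\Lambda|F)$. Each subspace $E$ in the supremum belongs to $\latG(\Lambda^*,d)$ for some $d\le i$. It satisfies $\det(\Lambda|E)\le1/\delta_d(\Lambda^*)$ and $\vol_d(K|E)^{1/d}\ge c$. Taking the supremum over $F$ and multiplying over $i$ proves~\eqref{eq:comparison-upper}.
\end{proof}

\section{Products of the $\kappa$-covering minima}\label{sec:kappa}

Xue~\cite[proof of Theorem~4.1]{Xue} places a zonotope inside the difference body and then encloses the difference body in a homothet of $K$. This costs a factor depending on the asymmetry of $K$ at each of the $n$ steps. We use the same zonotope, but carry the difference body through the whole induction and compare it with $K$ only once. Write $v(K,\Lambda)=\vol(K)/\det(\Lambda)$, with volume taken in the span of $\Lambda$.

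\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Put $D=K-K$. We prove by induction on $n$ that
\begin{equation}\label{eq:induction}
v(D,\Lambda)\prod_{i=1}^n\kappa_i(K,\Lambda)\ge n+1.
\end{equation}
For $n=1$, both sides equal $2$. For $n\ge2$, take any frame $B$ and put
$$t=\kappa_B(K),\qquad b_0=-(b_1+\cdots+b_n),\qquad Z=\sum_{j=0}^n[0,b_j].$$
Every subset sum of $b_0,\ldots,b_n$ has the form $\pm\sum_{j\in I}b_j$ with $I\subseteq\{1,\ldots,n\}$. The points $0$ and $\sum_{j\in I}b_j$ are vertices of a common simplex $\Delta_\sigma(B)$. Thus all vertices of $Z$ lie in $tD$. Linearity and monotonicity of mixed volumes give
$$\sum_{j=0}^n\|b_j\|_2\vol_{n-1}(D|b_j^\perp)=nV(D,\ldots,D,Z)\le nt\vol_n(D).$$
Each $b_j$ is a nonzero multiple of a primitive vector, so $\|b_j\|_2\det(\Lambda|b_j^\perp)\ge\det(\Lambda)$. Hence one of the $n+1$ hyperplanes $F=b_j^\perp$ satisfies
$$t\,v(D,\Lambda)\ge\frac{n+1}n\,v(D|F,\Lambda|F).$$
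The body $D|F$ is the difference body of $K|F$. Also, $\kappa_i(K|F,\Lambda|F)\le\kappa_i(K,\Lambda)$ for $i<n$, since the left side is a supremum over fewer subspaces. The induction hypothesis therefore gives
$$\kappa_B(K)\,v(D,\Lambda)\prod_{i=1}^{n-1}\kappa_i(K,\Lambda)\ge n+1.$$
Taking the infimum over $B$ proves~\eqref{eq:induction}. The Rogers--Shephard inequality $\vol_n(D)\le\binom{2n}n\vol_n(K)$~\cite{RS57} completes the proof of~\eqref{eq:kappa}.

For the upper bound, take $S=\conv\{e_1,\ldots,e_n,-(e_1+\cdots+e_n)\}$, which has volume $(n+1)/n!$. We estimate its minima by coordinate subspaces, as Krivoku\'ca~\cite{Krivokuca} does for $\mu_i(S,\Z^n)$; see also~\cite[Lemma~3.2]{Xue}. With $x_0=0$, put
$$\ell_a(x)=\frac{x_1+\cdots+x_n}{n+1}-x_a\qquad(0\le a\le n).$$
These forms sum to zero and $S=\{x:\ell_a(x)\le1/(n+1)\text{ for all }a\}$. Hence $r_S(A)=\sum_a\max_A\ell_a$. On $\Delta=\conv\{e_1+\cdots+e_k:0\le k\le i\}$, the maximum of $\ell_a$ is $(a-1)/(n+1)$ for $1\le a\le i$. It is $i/(n+1)$ for the other $n+1-i$ indices. Thus
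$$r_S(\Delta)=\frac{i(2n+1-i)}{2(n+1)}.$$
In any rank-$i$ projection of $\Z^n$, the images of some $i$ coordinate vectors form a frame. Its simplices are projections of coordinate permutations of $\Delta$, and $S$ is invariant under these permutations. Consequently $\kappa_i(S,\Z^n)\le r_S(\Delta)$, and Stirling's formula gives
\begin{equation*}
P_\kappa(S,\Z^n)\le\frac{(2n)!}{2^n\,n!\,(n+1)^{n-1}}=O\bigl(n(2/e)^n\bigr).\qedhere
\end{equation*}
\end{proof}

\section{Euclidean counterexamples}\label{sec:counterexample}

All proper projections of a random lattice are much finer than the lattice itself. To quantify this, put $\omega_j=\vol_j(B_2^j)$ and
\begin{equation}\label{eq:constants}
R_m=\prod_{j=1}^m\frac{j\omega_j}{\zeta(j)},\qquad a_{n,k}=\frac{R_n}{nR_kR_{n-k}}\qquad(1\le k<n),
\end{equation}
where $\zeta(1)$ is read as $1$. For a random lattice $\Gamma\subset\R^n$, Thunder's mean value formula~\cite{Thunder} (see also~\cite{SW,Kim}) states that
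\begin{equation}\label{eq:thunder}
\E\,\#\{M\subset\Gamma\text{ primitive of rank }k:\det(M)\le T\}=a_{n,k}T^n.
\end{equation}

\begin{lemma}\label{lem:constants}
One has $\omega_n\sqrt{n!}\le(2\pi)^{n/2}$ and, for $1\le k<n$,
$$\frac13\,n^{-k(n-k)/2}\le a_{n,k}\le\frac3n\binom nk\left(\frac{2\pi e}n\right)^{k(n-k)/2}.$$
\end{lemma}
\begin{proof}
The integrals $w_j=\int_{-\pi/2}^{\pi/2}\cos^j\theta\,d\theta$ decrease with $j$. For $j\ge1$ they satisfy $w_j=\omega_j/\omega_{j-1}$ and $w_{j-1}w_j=2\pi/j$. Hence
$$\frac1j\le\frac{2\pi}{j+1}\le w_j^2\le\frac{2\pi}j,$$
which proves the first assertion. Next,
$$a_{n,k}=\frac zn\binom nk\prod_{p=1}^k\prod_{q=1}^{n-k}w_{p+q},\qquad z=\frac{\zeta(1)\cdots\zeta(k)}{\zeta(n-k+1)\cdots\zeta(n)}.$$
Since $\sum_{j\ge2}(\zeta(j)-1)=1$, we have $\prod_{j\ge2}\zeta(j)\le e$ and $1/3\le z\le3$. The lower bound follows from $w_{p+q}^2\ge1/n$ and $\binom nk\ge n$. For the upper bound, the weighted arithmetic--geometric mean inequality gives
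$$p+q\ge n\left(\frac pk\right)^{k/n}\left(\frac q{n-k}\right)^{(n-k)/n}.$$
As $m!\ge(m/e)^m$, the geometric mean of the $k(n-k)$ numbers $p+q$ is at least $n/e$.
\end{proof}

The next lemma is~\cite[Proposition~3]{SW} with explicit constants.

\begin{lemma}\label{lem:sparse}
Let $n\ge300$ and put $t_k=(n/20)^{(n-k)/(2n)}$. With probability at least $1-3ne^{-n/30}>0$, a random lattice $\Gamma\subset\R^n$ satisfies
\begin{equation}\label{eq:sparse}
\delta_k(\Gamma)^{1/k}\ge t_k\qquad(1\le k\le n).
\end{equation}
\end{lemma}
\begin{proof}
For $k=n$, both sides equal one. For $k<n$, put $m=\min\{k,n-k\}$. Then $\binom nk\le n^m$ and $k(n-k)\ge mn/2$. Also, $2\pi e/20<e^{-2/15}$. By~\eqref{eq:thunder} and Lemma~\ref{lem:constants}, the inequality with index $k$ fails with probability at most
$$a_{n,k}t_k^{kn}\le\frac3n\binom nk\left(\frac{2\pi e}{20}\right)^{k(n-k)/2}\le\frac3n\bigl(ne^{-n/30}\bigr)^m.$$
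Since $3ne^{-n/30}<1$ for $n\ge300$, this is at most $3e^{-n/30}$. Sum over $k$.
\end{proof}

Note that
\begin{equation}\label{eq:t}
t_1\ge\cdots\ge t_n,\qquad\prod_{i=1}^nt_i=\left(\frac n{20}\right)^{(n-1)/4}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mu}]
Choose $\Gamma$ satisfying~\eqref{eq:sparse} and put $\Lambda=\Gamma^*$. Let $F\in\latG(\Gamma,i)$. Every rank-$d$ sublattice of $\Gamma\cap F$ has $d\le i$, so its determinant is at least $t_d^d\ge t_i^d$. The dual of $t_i(\Lambda|F)$ is $t_i^{-1}(\Gamma\cap F)$. Thus~\eqref{eq:stable} applies to $t_i(\Lambda|F)$ in the space $F$. Taking the supremum over $F$, we obtain
$$\mu_i(B_2^n,\Lambda)\le\frac1{t_i}\sqrt{\frac{2ei}\pi}.$$
By Lemma~\ref{lem:constants} and~\eqref{eq:t},
$$P_\mu(B_2^n,\Lambda)\le\omega_n\sqrt{n!}\left(\frac{2e}\pi\right)^{n/2}\prod_{i=1}^n\frac1{t_i}\le(4e)^{n/2}\left(\frac{20}n\right)^{(n-1)/4}.$$
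This is~\eqref{eq:counterexample}. Since $5120e^2<38000$, for $n\ge38000$ it follows that
\begin{equation*}
2^nP_\mu(B_2^n,\Lambda)\le\left(\frac{5120e^2}n\right)^{n/4}\left(\frac n{20}\right)^{1/4}<n+1.\qedhere
\end{equation*}
\end{proof}

The failure of~\eqref{eq:conjecture} for large $n$ does not depend on the recent preprint~\cite{LRR}. The ellipsoidal case of~\eqref{eq:flatness} from~\cite{RSD} gives~\eqref{eq:stable} up to a factor $C\log^{3/2}(2n)$. The same proof then yields $P_\mu(B_2^n,\Lambda)\le n^{-n/4+o(n)}$.

\section{A lower bound for the classical product}\label{sec:lower}

By Proposition~\ref{prop:comparison}, we need sublattices of small determinant in every rank. We use the standard estimate from Hermite--Korkine--Zolotarev reduction (compare~\cite{GHKN,HS}), applied to the lattice below rank $n/2$ and to its dual above that rank.

\begin{lemma}\label{lem:greedy}
Every lattice $\Gamma\subset\R^n$ of determinant one satisfies
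$$\prod_{k=1}^n\delta_k(\Gamma)^{1/k}\le n^{\beta n+H_n/2}.$$
\end{lemma}
\begin{proof}
Put $x_k=\log\delta_k(\Gamma)$. For $0\le k\le n-2$, inequality~\eqref{eq:extension} reads
$$\frac{x_{k+1}}{n-k-1}\le\frac{x_k}{n-k}+\frac{\log n}{2(n-k-1)}.$$
Since $x_0=0$, for $1\le k<n$ we obtain
$$x_k\le\frac{\log n}2\,(n-k)\sum_{j=n-k}^{n-1}\frac1j\le\frac{\log n}2\left(1+(n-k)\log\frac n{n-k}\right).$$
By~\eqref{eq:duality}, the same bound for $x_k$ holds with $n-k$ replaced by $k$. Together with $x_n=0$, this gives, for $1\le k\le n$,
$$\frac{x_k}k\le\frac{\log n}2\left(\frac1k+\varphi\Bigl(\frac kn\Bigr)\right),\qquad
\varphi(s)=\begin{cases}\dfrac{1-s}s\log\dfrac1{1-s},&0<s\le\frac12,\\[8pt]\log\dfrac1s,&\frac12\le s\le1.\end{cases}$$
The first branch equals $1-\sum_{m\ge1}s^m/(m(m+1))$, and the branches agree at $1/2$. Hence $\varphi$ is decreasing, and $\sum_k\varphi(k/n)\le n\int_0^1\varphi$. Since $\int_0^{1/2}\log\frac1{1-s}\,ds=\int_{1/2}^1\log\frac1s\,ds$, Euler's value of the dilogarithm at $1/2$ gives
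$$\int_0^1\varphi(s)\,ds=\int_0^{1/2}\frac1s\log\frac1{1-s}\,ds=\frac{\pi^2}{12}-\frac{(\log2)^2}2=2\beta.$$
Summing the bounds for $x_k/k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mu}]
By the invariances of $P_\mu$, we may assume that $K$ is isotropic and $\det(\Lambda)=1$. Combine~\eqref{eq:comparison-lower} with Lemma~\ref{lem:greedy} for $\Gamma=\Lambda^*$, and use $n^{H_n/2}\le C^n$.
\end{proof}

\section{Random lattices}\label{sec:random}

For Theorem~\ref{thm:random} we need a converse to Lemma~\ref{lem:sparse}. Its proof uses two companions of~\eqref{eq:thunder}. Let $\Gamma\subset\R^n$ and $\Gamma'\subset\R^{n-r}$ be random lattices, where $1\le r<n$. Let $\Phi\ge0$ be a Borel function of a positive number and an isometry class of lattices. Then
\begin{equation}\label{eq:unfolding}
\E\sum_N\Phi\bigl(\det(N),\Gamma/N\bigr)=na_{n,r}\int_0^\infty\E\,\Phi\bigl(x,x^{-1/(n-r)}\Gamma'\bigr)\,x^{n-1}\,dx,
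\end{equation}
where $N$ runs over the primitive rank-$r$ sublattices of $\Gamma$. This is the standard unfolding over the stabilizer of $\Z^r\times\{0\}$ in $\SL_n(\Z)$; compare~\cite{Thunder,Kim,Laarhoven}. In block Iwasawa coordinates, Haar measure is a product measure with factors $x^{n-1}dx$ for the determinant of $N$ and Haar measure for the normalized quotient. The constant is fixed by~\eqref{eq:thunder}.

The second companion concerns pairs of sublattices.

\begin{lemma}\label{lem:pairs}
Let $1\le k<n/2$. In a random lattice in $\R^n$, the expected number of ordered pairs $(M,M')$ of primitive rank-$k$ sublattices with $\det(M),\det(M')\le T$ and $M\cap M'=\{0\}$ is $(a_{n,k}T^n)^2$.
\end{lemma}
\begin{proof}
For $m<n$, the expected sum of an integrable function over the linearly independent $m$-tuples of a random lattice equals its Lebesgue integral~\cite{Rogers}. Represent each rank-$k$ sublattice, primitive or not, by its basis in a fixed Borel fundamental domain for $\GL_k(\Z)$. The cases $m=2k$ and $m=k$ give
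$$\E\sum_{M\cap M'=\{0\}}g(\det M)\,g(\det M')=\Bigl(\E\sum_Mg(\det M)\Bigr)^2$$
whenever $\E\sum_M|g(\det M)|<\infty$. The subgroups of finite index in $\Z^k$ are counted by the Dirichlet series $\zeta(s)\cdots\zeta(s-k+1)$. Write its reciprocal as $\sum_qb(q)q^{-s}$, and take $g(x)=\sum_{q\le T/x}b(q)$. Both series converge absolutely at $s=n$, so~\eqref{eq:thunder} gives the required integrability. The sum of $g(\det M)$ over the finite-index subgroups $M$ of a primitive sublattice $M_0$ is $1$ if $\det(M_0)\le T$, and $0$ otherwise. Group the terms on both sides by their spans and apply~\eqref{eq:thunder}.
\end{proof}

Laarhoven~\cite[Section~5]{Laarhoven} showed that random lattices have sublattices of proportional rank near the first-moment threshold. His method discards candidates that contain an unusually dense sublattice, which makes the second moment finite. We include a proof by this method because we need all ranks simultaneously.

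\begin{lemma}\label{lem:dense}
With probability at least $1-C/n$, a random lattice $\Gamma\subset\R^n$ satisfies
$$\delta_k(\Gamma)\le n^3\,10^k\,n^{k(n-k)/(2n)}\qquad(1\le k\le n).$$
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Fix $1\le k<n/2$ and put
$$T=n^2\,10^k\,n^{k(n-k)/(2n)},\qquad m=a_{n,k}T^n,\qquad h_r=a_{n,r}^{-1/n}\quad(1\le r<k).$$
Lemma~\ref{lem:constants} gives $m\ge n^{2n}/3$. Let $X$ count the primitive rank-$k$ sublattices $M$ with $\det(M)\le T$ such that, for $1\le r<k$, every rank-$r$ sublattice of $M$ has determinant at least $h_r$.

Suppose $N$ is primitive of rank $r$ and determinant $x$. The primitive rank-$k$ sublattices $M\supset N$ with $\det(M)\le T$ correspond to the primitive rank-$(k-r)$ sublattices of $\Gamma/N$ with determinant at most $T/x$. By~\eqref{eq:thunder}, the expected number of such sublattices in $x^{-1/(n-r)}\Gamma'$ is
$$g_r(x)=a_{n-r,k-r}\,T^{n-r}x^{k-n}.$$
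Hence~\eqref{eq:unfolding} gives
\begin{equation}\label{eq:first-moment}
\E X\ge m\Bigl(1-\sum_{r=1}^{k-1}\varepsilon_r\Bigr),\qquad
\varepsilon_r=\frac{na_{n,r}}m\int_0^{h_r}g_r(x)x^{n-1}\,dx=\frac nk\,\frac{g_r(h_r)}m.
\end{equation}

To bound $\E X^2$, classify the pairs $(M,M')$ by the rank $r$ of the primitive sublattice $N=M\cap M'$. Rank $k$ contributes at most $m$. Rank zero contributes at most $m^2$, by Lemma~\ref{lem:pairs}. For $1\le r<k$, we have $\det(N)\ge h_r$, and $M/N$ and $M'/N$ intersect trivially. Since $2(k-r)<n-r$, Lemma~\ref{lem:pairs} and~\eqref{eq:unfolding} bound this contribution by
$$na_{n,r}\int_{h_r}^\infty g_r(x)^2x^{n-1}\,dx=\frac n{n-2k}\,g_r(h_r)^2\le n\varepsilon_r^2m^2.$$
Thus
\begin{equation}\label{eq:second-moment}
\E X^2\le m^2\Bigl(1+\frac1m+n\sum_{r=1}^{k-1}\varepsilon_r^2\Bigr).
\end{equation}

It remains to estimate $\varepsilon_r$. Definition~\eqref{eq:constants} gives $(n-r)a_{n,r}a_{n-r,k-r}=k\,a_{n,k}a_{k,r}$, and so
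$$\varepsilon_r=\frac n{n-r}\,a_{k,r}\,h_r^k\,T^{-r}.$$
By Lemma~\ref{lem:constants}, together with $\binom kr\le2^k$ and $\sqrt{2\pi e}<5$,
$$a_{k,r}\le3\cdot10^{rk}\,k^{-r(k-r)/2},\qquad h_r^k\le2\,n^{kr(n-r)/(2n)}.$$
Since $k>r\ge1$ and $n>2k$, we have $n^{1/n}\le k^{1/k}$. Therefore
$$\varepsilon_r\le12\,n^{-2r}\left(\frac{n^{k/n}}k\right)^{r(k-r)/2}\le12\,n^{-2r}.$$
Now~\eqref{eq:first-moment}, \eqref{eq:second-moment}, and the Cauchy--Schwarz inequality give
$$\mathbb P\bigl(\delta_k(\Gamma)\le T\bigr)\ge\mathbb P(X>0)\ge\frac{(\E X)^2}{\E X^2}\ge1-\frac C{n^2}.$$

The dual of a random lattice is again a random lattice. With probability at least $1-C/n$, the bound $\delta_k\le T$ therefore holds for both $\Gamma$ and $\Gamma^*$ and all $k<n/2$. Identity~\eqref{eq:duality} covers $k>n/2$. If $k=n/2$, apply~\eqref{eq:extension} in rank $k-1$, at the cost of a factor $\sqrt n$.
\end{proof}

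\begin{proof}[Proof of Theorem~\ref{thm:random}]
The law of $\Lambda$ is invariant under $\SL_n(\R)$, so we may assume that $K$ is isotropic. We may also assume $n\ge300$. With probability at least $1-C/n$, the lattice $\Lambda^*$ satisfies the conclusions of Lemmas~\ref{lem:sparse} and~\ref{lem:dense}. The second of these gives
$$\prod_{k=1}^n\delta_k(\Lambda^*)^{1/k}\le n^{3H_n}10^n\,n^{(n-1)/4}\le C^nn^{n/4},$$
and~\eqref{eq:comparison-lower} proves the lower bound. By~\eqref{eq:sparse} and~\eqref{eq:t}, the product of maxima in~\eqref{eq:comparison-upper} is at most $(20/n)^{(n-1)/4}$. This proves the upper bound. An isotropic ellipsoid is a ball, and for a ball~\eqref{eq:sparse} implies~\eqref{eq:counterexample}, which has no logarithmic factor.
\end{proof}

\section{The optimal constants}

Theorem~\ref{thm:kappa} confines every limit point of $p_\kappa(n)^{1/n}$ to $[1/4,2/e]$. The value $1/2$ lies in this interval, and Theorem~\ref{thm:mu} does not exclude it.

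\begin{question}
Does $P_\kappa(K,\Lambda)\ge(n+1)/2^n$ hold for every convex body and lattice?
\end{question}

The direct induction would require a lattice projection of rank $n-1$ with
$$\kappa(K,\Lambda)\,v(K,\Lambda)\ge\frac{n+1}{2n}\,v(K|F,\Lambda|F).$$
This fails already for $n=3$. Take $K=\conv\{0,e_1,e_2,e_3\}$, and let $\Lambda$ have basis $b_j=7e_j-3(1,1,1)$. Up to a permutation of coordinates, each $\Delta_\sigma(B)$ has vertices $0$, $(4,-3,-3)$, $(1,1,-6)$, and $(-2,-2,-2)$. Hence $\kappa_B(K)=11$.

A vector $g=\sum_jz_jb_j$ with $\sum_jz_j=s$ has coordinate sum $-2s$, and each coordinate is congruent to $-3s$ modulo $7$. In each of the cases $s=0,1,2$ and $s\ge3$, the negative coordinates of a nonzero $g$ therefore sum to at most $-6$. So $r_K([0,g])\ge6$ on $\Lambda\setminus\{0\}$. Since $K$ is a simplex, $V(K,K,A)=r_K(A)\vol_3(K)$ for every compact convex set $A$. For primitive $g$, this gives
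$$v(K|g^\perp,\Lambda|g^\perp)=3\,r_K([0,g])\,v(K,\Lambda)\ge18\,v(K,\Lambda).$$
The coefficient in the induction step is thus at most $11/18=H_3/3$, which is less than $2/3$.

For the classical product, Theorem~\ref{thm:random} suggests that the exponent in~\eqref{eq:counterexample} is optimal.

\begin{question}
Is $p_\mu(n)\ge c^nn^{-n/4}$?
\end{question}

By~\eqref{eq:comparison-lower}, a positive answer would follow if $\delta_k(\Gamma)\le C^kn^{k(n-k)/(2n)}$ held for every lattice of determinant one. Such an estimate would determine the growth of Rankin's constants, which to our knowledge is open; see~\cite{GHKN}.

\end{document}
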